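\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\setlist[enumerate]{noitemsep}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\ML}{\mathsf{ML}}
\newcommand{\Log}{\mathsf{Log}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\title{Medvedev's Logic Is Not Axiomatisable by Yankov Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03B55, 03B25, 06D20.}

\begin{document}

\begin{abstract}
For every $n<\omega$ we construct continuum many superintuitionistic logics which have the same finite frames and the same $n$-variable theorems as Medvedev's logic $\ML$. It follows that $\ML$ is not axiomatisable by Yankov formulas, which answers a question of Shehtman from 1990, and that its degree of the finite model property is $2^{\aleph_0}$. We also show that it is undecidable whether a finite poset is a frame of $\ML$, so that no logic with these finite frames is recursively axiomatisable. The last two results settle problems of Almeida and Knudstorp.
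\end{abstract}

\maketitle

\section{Introduction}

The \emph{Medvedev frame} over a finite nonempty set $A$ is the poset
\[ M_A=(\wp(A)\setminus\{\emptyset\},\supseteq), \]
and \emph{Medvedev's logic} $\ML$ is the set of intuitionistic propositional formulas valid in all Medvedev frames. It was introduced in \cite{medvedev} as a logic of finite problems, and it reappears in inquisitive logic and as the propositional logic of the topos of simplicial sets (see \cite{AK} for a survey). Maksimova, Skvortsov and Shehtman \cite{MSS} proved that $\ML$ has no axiomatisation in finitely many variables. Recently Almeida and Knudstorp \cite{AK} and Pawlowski \cite{pawlowski} proved that it is undecidable.

The subject of this article is the extent to which $\ML$ is determined by its finite frames. Shehtman \cite{shehtman} asked whether $\ML$, or its modal counterpart $\ML_\Box$, can be axiomatised by Yankov formulas, i.e.\ by forbidding finite frames. The question is recorded as \cite[Prob.~1.6]{AK}, and it heads the list of problems which the undecidability theorem leaves open. Almeida and Knudstorp also ask about the axiomatisability of the logic generated by the Yankov formulas of $\ML$ \cite[Prob.~6.1]{AK}. They further ask for the \emph{degree of the finite model property} of $\ML$ \cite[Prob.~6.3]{AK}, which is the number of superintuitionistic logics with the same finite frames as $\ML$ \cite{BBM}.

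We answer all three questions. We show that for every $n<\omega$ there are $2^{\aleph_0}$ logics which share with $\ML$ both its finite frames and its theorems in $n$ variables (Theorem~\ref{main}). Hence Shehtman's question has a negative answer, even if arbitrary axioms in a bounded number of variables are allowed besides the Yankov formulas. We then show that the class of finite frames of $\ML$ is undecidable (Theorem~\ref{undecidable}). Hence the logic generated by the Yankov formulas of $\ML$ is not recursively axiomatisable.

Our starting point is the construction of strictly $n$-generated Heyting algebras by Hyttinen and Quadrellaro \cite{HQ} (see also \cite{MM}). In their spaces, the points of each level see different subsets of the level above. A colouring which separates one level therefore separates all the lower ones and generates an infinite algebra, whereas too few colours leave two points unseparated and make the space collapse. We adapt both halves of this mechanism. The first yields posets whose finite images are all very simple, and the second makes them look like frames of $\ML$ to formulas with few variables. These posets still have finite \emph{upsets} which refute $\ML$. The main new ingredient is a construction which conceals such upsets from every Yankov formula of $\ML$, but not from $\ML$ itself.

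We briefly fix the semantic background, for which we refer to \cite{CZ}. By a \emph{logic} we mean a superintuitionistic logic. Frames are nonempty posets, valuations assign upsets to variables, and $\Log(\mathcal C)$ is the logic of a class $\mathcal C$ of posets. The \emph{cone} of a point $x$ is $x^\uparrow=\{y\mid x\leq y\}$, and $x^\downarrow$ is defined dually. A poset is \emph{rooted} if it has a least point. A map $f\colon X\to Y$ is a \emph{p-morphism} if $f[x^\uparrow]=f(x)^\uparrow$ for all $x\in X$. If $f$ is also surjective, we call $Y$ an \emph{image} of $X$. Validity is preserved by cones and by images.

From a finite rooted poset $F$ one computes its \emph{Yankov formula} $\chi(F)$, which has the following properties \cite[Ch.~9]{CZ}:
\begin{itemize}
\item[(Y1)] a poset $X$ refutes $\chi(F)$ if and only if $F$ is an image of a cone of $X$;
\item[(Y2)] $F$ validates a logic $L$ if and only if $\chi(F)\notin L$.
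\end{itemize}
By an \emph{$\ML$-frame} we always mean a finite rooted poset validating $\ML$. The cones of a Medvedev frame are Medvedev frames, so by (Y1) and (Y2) the $\ML$-frames are exactly the images of Medvedev frames. In particular, they are closed under cones and images.

\section{Images of Medvedev Frames}

The facts in this section go back, in substance, to \cite{MSS}. We prove them in the form in which we need them.

\begin{definition}
Let $F$ and $G$ be posets.
\begin{enumerate}
\item We write $F^\top$ for $F$ with a new greatest point $\top$, and $F^+$ for $F$ with a new least point $r$.
\item We let $F\otimes G=(F^\top\times G^\top)\setminus\{(\top,\top)\}$, ordered componentwise.
\item A \emph{cut point} of $F$ is a point comparable with every point of $F$.
\item A \emph{tower} is a finite poset consisting of linearly ordered levels, each an antichain of one or two points, such that every point lies below all the points of the higher levels.
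\end{enumerate}
\end{definition}

\begin{lemma}\label{closure}
Let $F$ and $G$ be finite rooted posets.
\begin{enumerate}
\item If $F$ and $G$ are $\ML$-frames, then so is $F\otimes G$.
\item If $F$ has a greatest point, then it is an $\ML$-frame.
\item If $F$ is an $\ML$-frame, then so is the poset obtained by placing two new incomparable points above all of $F$.
\item If $F$ has a cut point $g$ such that $g^\uparrow$ is an $\ML$-frame, then $F$ is an $\ML$-frame.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For disjoint $A$ and $B$ we have $M_A\otimes M_B\cong M_{A\cup B}$. Surjective p-morphisms on the factors, extended by $\top\mapsto\top$, induce one on the product.

(ii) Let $1$ be the greatest point. We argue by induction on $|F|$, the case $|F|=1$ being trivial. Let $g_1,\dots,g_m$ be the immediate successors of the root, and take surjective p-morphisms $f_i\colon M_{A_i}\to g_i^\uparrow$ with the $A_i$ disjoint. Put $f_i(\emptyset)=1$. Choose distinct new elements $b_i$ and let $A=\bigcup_i(A_i\cup\{b_i\})$. For $u\in M_A$ define
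\[
f(u)=\begin{cases}
\text{the root of }F & \text{if } u=A,\\
f_i(u\cap A_i) & \text{if } \emptyset\neq A\setminus u\subseteq A_i\cup\{b_i\},\\
1&\text{otherwise.}
\end{cases}
\]
This map is monotone. In the second case every point above $f(u)$ is obtained by shrinking $u\cap A_i$. Since $f(A\setminus\{b_i\})=g_i$, the map $f$ is a surjective p-morphism.

(iii) Let $\{k\}$ be a one-point poset. Map $F\otimes\{k\}$ onto the new poset by sending $(x,k)$ to $x$ for $x\in F$, every $(x,\top)$ to one new point, and $(\top,k)$ to the other. This is a p-morphism, so (i) applies.

(iv) Take surjective p-morphisms $h\colon M_A\to g^\uparrow$ and, by (ii), $k\colon M_B\to g^\downarrow$, with $A$ and $B$ disjoint. Put $k(\emptyset)=g$. Fix $a\in A$, and let $\rho\colon M_{A\cup B}\to M_A$ be the p-morphism which replaces every element of $B$ by $a$. Define $f(u)=k(u\cap B)$ if $A\subseteq u$, and $f(u)=h(\rho(u))$ otherwise. Then $f$ is monotone, and it is a p-morphism on the upset $\{u\mid A\nsubseteq u\}$. If $A\subseteq u$, then the points between $f(u)$ and $g$ are obtained by shrinking $u\cap B$, and the points of $g^\uparrow$ are the values of $f$ on the subsets of $A$. As $g$ is a cut point, $f$ is a p-morphism onto $F$.
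\end{proof}

\begin{corollary}\label{tower}
If a finite rooted poset $F$ has a cut point $g$ such that $g^\uparrow$ is a tower, then $F$ is an $\ML$-frame.
\end{corollary}
\begin{proof}
Let $g'$ form the highest one-point level of $g^\uparrow$. Then $g'$ is a cut point of $F$, and its cone is an $\ML$-frame by repeated use of Lemma~\ref{closure}(iii). Now apply Lemma~\ref{closure}(iv).
\end{proof}

\begin{definition}
For $t\geq1$ let $m_t=2^{2^{t+1}}$. The \emph{lantern} $\Phi_t$ has, from the top down, levels $0,\dots,t-1$ of two points each, a level $t$ of $m_t$ points, and a root $b$. Each level is an antichain, and every point lies below all the points of the higher levels.
\end{definition}

\begin{lemma}\label{lantern}
The lantern $\Phi_t$ is not an $\ML$-frame.
\end{lemma}
\begin{proof}
Suppose that $f\colon M_A\to\Phi_t$ is a surjective p-morphism. We claim that if $f(u)$ lies on level $d\leq t$, then $f(v)=f(u)$ for some $v\subseteq u$ with $|v|\leq2^d$. For $d=0$ any singleton subset of $u$ will do. For $d>0$, by the induction hypothesis $u$ has two subsets of size at most $2^{d-1}$ which are sent to the two points of level $d-1$. Their union is sent to a point of $f(u)^\uparrow$ lying below both of them, and the only such point is $f(u)$.

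Now take two sets of size at most $2^t$ which are sent to distinct points of level $t$. Their union $v$ is sent to $b$, so $f[v^\uparrow]=\Phi_t$. But $v$ has fewer than $m_t$ nonempty subsets, a contradiction.
\end{proof}

\section{Ladders}

\begin{definition}
A \emph{tight predecessor} of two incomparable points $x,y$ is a point $z$ such that $z^\uparrow=\{z\}\cup x^\uparrow\cup y^\uparrow$. A \emph{ladder} is a poset in which any two incomparable points have a tight predecessor.
\end{definition}

In a ladder, three incomparable points give rise to three lower ones, each of which sees all but one of them. So a separated level reproduces itself indefinitely, as in \cite[Sec.~3]{HQ}. The next lemma says that a finite ladder can contain no such configuration. It is closely related to the description of finite projective Heyting algebras in \cite{BH} and to the extension property of \cite{ghilardi}.

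\begin{lemma}\label{finite-ladder}
Every finite ladder is a rooted tower.
\end{lemma}
\begin{proof}
Two distinct minimal points would have no tight predecessor, so there is a root. Suppose that some point $x$ is incomparable with two distinct points $y$ and $y'$. Choose such a triple with $|x^\uparrow|+|y^\uparrow|+|y'^\uparrow|$ as large as possible. By symmetry we may assume $y\nleq y'$. Let $z$ be a tight predecessor of $x$ and $y$. Since $y'\nleq x$, we have $y'\nleq z$. In particular $y'\neq z$, and as $y'\notin x^\uparrow\cup y^\uparrow$ we also have $z\nleq y'$. So $y'$ is incomparable with the two distinct points $x$ and $z$. Since $z<y$, this contradicts the choice of the triple.

Thus every point is incomparable with at most one other point. If $x$ and $y$ are incomparable, any third point is comparable with both, and hence lies above both or below both. So the poset is a tower.
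\end{proof}

\begin{definition}
Fix $t\geq1$ and let $X_t^0=\Phi_t$. We obtain $X_t^{i+1}$ from $X_t^i$ as follows: for each incomparable pair $x,y\in X_t^i$ which has no tight predecessor in $X_t^i$, we add a new minimal point whose strict successors are the points of $x^\uparrow\cup y^\uparrow$. We let $X_t=\bigcup_{i<\omega}X_t^i$.
\end{definition}

\begin{lemma}\label{Xt}
The poset $X_t$ has the following properties:
\begin{enumerate}
\item it is a ladder, all its cones are finite, and $b^\uparrow=\Phi_t$;
\item every point other than $b$ has at most two immediate successors;
\item every point outside the levels $0,\dots,t-1$ of $\Phi_t$ lies below all the points of these levels.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $X_t^i$ is a finite upset of $X_t$, and (i) and (ii) follow at once. We prove (iii) for $X^i_t$ by induction on $i$. An incomparable pair in $X_t^i$ either is one of the levels $0,\dots,t-1$ or is disjoint from all of them. In the first case it already has a tight predecessor on the next level. So new points are added only in the second case, and they satisfy (iii).
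\end{proof}

\section{Concealed Posets}

The ladder $X_t$ refutes $\ML$, but it does so on the finite cone $\Phi_t$, which a Yankov formula detects. We now place it inside a slightly larger poset in which every proper cone is an $\ML$-frame.

\begin{notation}
Let $C$ be the chain with points $2<1$, and write $0$ for the point $\top$ of $C^\top$. Thus $C\otimes C$ consists of the pairs $(i,j)\neq(0,0)$ with $i,j\in\{0,1,2\}$, and a pair moves up when its coordinates decrease. We use the following two upsets of $C\otimes C$:
\[ Q_0=\{(1,0),(0,1),(1,1),(0,2)\},\qquad Q=Q_0\cup\{(2,0),(2,1)\}. \]
\end{notation}

\begin{definition}
For a poset $X$, let $K(X)$ be the disjoint union of $X^+$ and $Q$, each with its own order, where in addition every point of $X$ lies below every point of $Q_0$, and $r$ lies below every point.
\end{definition}

In other words, $K(X)$ is the grid $C\otimes C$ with the point $(1,2)$ replaced by $X$; see Figure~\ref{figK}.

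\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95, dot/.style={circle,fill,inner sep=1.4pt}]
\node[dot,label=above:{$(1,0)$}] (a) at (-1,3) {};
\node[dot,label=above:{$(0,1)$}] (b) at (1,3) {};
\node[dot,label=left:{$(2,0)$}] (aa) at (-2,2) {};
\node[dot,label=right:{$(1,1)$}] (ab) at (0,2) {};
\node[dot,label=right:{$(0,2)$}] (bb) at (2,2) {};
\node[dot,label=left:{$(2,1)$}] (aab) at (-1,1) {};
\node[draw,rounded corners,inner sep=5pt] (X) at (1,1) {$X$};
\node[dot,label=below:{$r$}] (r) at (0,0) {};
\draw (aa)--(a)--(ab)--(b)--(bb);
\draw (aa)--(aab)--(ab)--(X)--(bb);
\draw (aab)--(r)--(X);
\end{tikzpicture}
\caption{The poset $K(X)$}\label{figK}
\end{figure}

\begin{lemma}\label{K-positive}
Let $X$ be a poset.
\begin{enumerate}
\item If $X^+$ is an $\ML$-frame, then so is $K(X)$.
\item If all the cones of $X$ are finite, then the cone of every point of $K(X)$ other than $r$ is an $\ML$-frame.
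\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $i(r)=2$, $i(x)=1$ for $x\in X$, and $i(\top)=0$. Define a map $X^+\otimes C\to K(X)$ by sending $(x,2)$ to $x$ when $x\in X^+$, and every other pair $(x,j)$ to $(i(x),j)\in Q$. This is a surjective p-morphism, and $X^+\otimes C$ is an $\ML$-frame by Lemma~\ref{closure}(i),(ii).

(ii) The cones of points of $Q$ are cones of the $\ML$-frame $C\otimes C$. Let $x\in X$, and let $Y$ be its cone in $X$, so that its cone in $K(X)$ is $Y\cup Q_0$. Let $Z$ be $Y$ with a new greatest point $g$. By Lemma~\ref{closure}(i),(ii), the poset $\{1\}\otimes Z$ is an $\ML$-frame; we again write $0$ for $\top$ in the first coordinate. Put $j(y)=2$ for $y\in Y$, $j(g)=1$, and $j(\top)=0$. Send $(1,y)$ to $y$ when $y\in Y$, and every other pair $(i,y)$ to $(i,j(y))$. This is a p-morphism onto $Y\cup Q_0$.
\end{proof}

The two parts of this proof place $X$ in different coordinates of the product. We show next that the root $r$ rules out the second possibility, so that $\ML$ can recover $X^+$ from $K(X)$.

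\begin{definition}
Let $\varphi$ be a formula, with $\neg\psi$ read as $\psi\to\bot$, and let $c,p,q$ be variables not occurring in $\varphi$. Put
\[ \beta=(\neg c\to p)\lor\neg c,\qquad \gamma=(\neg\neg c\to q)\lor(\neg c\to p). \]
Let $\varphi^\beta$ be the result of replacing $\bot$ by $\beta$, and each variable $s$ by $s\lor\beta$, in $\varphi$. We define
\[ \varphi^\dagger=(\varphi^\beta\to\gamma)\to\gamma. \]
\end{definition}

\begin{lemma}\label{dagger}
Let $\varphi$ be a formula.
\begin{enumerate}
\item If $\varphi\in\ML$, then $\varphi^\dagger\in\ML$.
\item If $X^+$ refutes $\varphi$, then $K(X)$ refutes $\varphi^\dagger$.
\end{enumerate}
\end{lemma}
\begin{proof}
In any model, let $D$ be the downset of points at which $\beta$ is false. An induction on $\varphi$ shows that $\varphi^\beta$ is true outside $D$, and that it is true at $v\in D$ if and only if $\varphi$ is true at $v$ in the submodel on $D$.

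(i) Fix a valuation on $M_A$ and suppose that $\gamma$ is false at $u$. We show that $\varphi^\beta\to\gamma$ is false at $u$. There is $x\subseteq u$ at which $\neg\neg c$ is true and $q$ is false. There is also $y\subseteq u$ at which $\neg c$ is true and $p$ is false, and we choose $y$ minimal under inclusion. The variable $c$ is true at all singleton subsets of $x$ and at no singleton subset of $y$. In particular, $x$ and $y$ are disjoint. Clearly $\gamma$ is false at $x\cup y$.

Let $v\subseteq x\cup y$ be nonempty. Then $\neg c$ is false at $v$ if and only if $v$ meets $x$. By the minimality of $y$, the formula $\neg c\to p$ is false at $v$ if and only if $y\subseteq v$. Therefore
\[ D\cap(x\cup y)^\uparrow=\{x'\cup y\mid \emptyset\neq x'\subseteq x\}\cong M_x. \]
Since $\varphi\in\ML$, the formula $\varphi^\beta$ is true at $x\cup y$. So $\varphi^\beta\to\gamma$ is false at $u$.

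(ii) Take a valuation on $X^+$ under which $\varphi$ is false at $r$, and extend it by making the variables of $\varphi$ true on $Q$. Let $c$ be true exactly at $(1,0)$ and $(2,0)$. Let $q$ be false exactly on $(2,0)^\downarrow$, and $p$ exactly on $(0,2)^\downarrow$. Then $\neg\neg c$ is true exactly at $(1,0)$ and $(2,0)$, and $\neg c$ exactly at $(0,1)$ and $(0,2)$. It follows that $D=X^+$ and that $\gamma$ is false only at $r$. As $\varphi^\beta$ is false at $r$, the formula $\varphi^\beta\to\gamma$ is true everywhere. So $\varphi^\dagger$ is false at $r$.
\end{proof}

\begin{lemma}\label{K-images}
If $X$ is a ladder, then every finite image of $K(X)$ is an image of $K(T)$ for some rooted tower $T$.
\end{lemma}
\begin{proof}
Let $f\colon K(X)\to G$ be a surjective p-morphism with $G$ finite, and let $T=f[X]$, with the order inherited from $G$. Suppose that $x,y\in X$ and that $f(x)$ and $f(y)$ are incomparable. Then $x$ and $y$ are incomparable, so they have a tight predecessor $z$ in $X$. All points of $X$ have the same successors in $Q$, so $z^\uparrow=\{z\}\cup x^\uparrow\cup y^\uparrow$ also holds in $K(X)$. Applying $f$, we get $f(z)^\uparrow=\{f(z)\}\cup f(x)^\uparrow\cup f(y)^\uparrow$. Thus $T$ is a finite ladder, and by Lemma~\ref{finite-ladder} it is a rooted tower.

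Let $h\colon K(T)\to G$ be the identity on $T$ and agree with $f$ on $Q\cup\{r\}$. It is monotone and surjective, so it satisfies the p-morphism condition at $r$. It satisfies it on $Q$ because $f$ does. Finally, let $x\in X$. Every point of $G$ above $f(x)$ is $f(v)$ for some $v\geq x$, and $v$ belongs to $X$ or to $Q_0$. In either case $f(v)$ is the value of $h$ at a point of $K(T)$ above $f(x)$.
\end{proof}

\begin{proposition}\label{finite-invisible}
Let $X$ be a ladder whose cones are finite. Then every finite image of a cone of $K(X)$ is an $\ML$-frame.
\end{proposition}
\begin{proof}
For cones of points other than $r$ this follows from Lemma~\ref{K-positive}(ii). By Lemma~\ref{K-images}, a finite image of $K(X)$ itself is an image of $K(T)$ for a tower $T$. Now $T^+$ is an $\ML$-frame by Corollary~\ref{tower}, and hence so is $K(T)$ by Lemma~\ref{K-positive}(i).
\end{proof}

\begin{remark}
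This already answers Shehtman's question. Let $X=\{w_i\mid i<\omega\}$, where $w_i<w_j$ if and only if $i\geq j+2$. This is the Rieger--Nishimura ladder, i.e.\ the space $\mathfrak E_0$ of \cite{HQ} without its least point. Its incomparable pairs are the pairs $w_i,w_{i+1}$, with tight predecessor $w_{i+3}$. The cone $w_4^\uparrow$ has four points and is not an $\ML$-frame: a p-morphism from a Medvedev frame onto it would send some two-element set to $w_4$, and such a set has only three nonempty subsets. So $K(X)$ refutes the theorem $\chi(w_4^\uparrow)^\dagger$ of $\ML$, while it validates every Yankov formula in $\ML$.
\end{remark}

\section{The Degree of the Finite Model Property}

\begin{notation}
We write $K_t=K(X_t)$ and $\varphi_t=\chi(\Phi_t)^\dagger$. We let $F_t$ be the poset consisting of a greatest point, a least point, and an antichain of $m_t$ points between them.
\end{notation}

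\begin{proposition}\label{Kt}
For every $t\geq1$, the poset $K_t$ has the following properties:
\begin{enumerate}
\item it refutes $\varphi_t$, which belongs to $\ML$;
\item every finite image of a cone of $K_t$ is an $\ML$-frame;
\item it validates every formula of $\ML$ with fewer than $t$ variables;
\item it refutes $\chi(F_t)$ and validates $\chi(F_s)$ for all $s>t$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By Lemma~\ref{lantern} and (Y2) we have $\chi(\Phi_t)\in\ML$. Since $\Phi_t$ is a cone of $X_t^+$, the claim follows from (Y1) and Lemma~\ref{dagger}.

(ii) This is Proposition~\ref{finite-invisible}, together with Lemma~\ref{Xt}(i).

(iii) Suppose that a formula $\psi$ with fewer than $t$ variables is refuted in $K_t$, and hence at $r$, under some valuation. We show that $\psi$ is refuted in an $\ML$-frame.

\underline{Reduction to a finite poset.} For each subformula $\psi_0\to\psi_1$ of $\psi$ which is false at $r$, choose a point at which $\psi_0$ is true and $\psi_1$ is false. Let $Y$ be a finite upset of $X_t$ containing $\Phi_t$ and all the chosen points which lie in $X_t$. Every point of $K(Y)$ other than $r$ has the same cone in $K(Y)$ as in $K_t$. By induction, each subformula of $\psi$ has the same truth value at $r$ in both models. So $K(Y)$ refutes $\psi$.

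\underline{Collapse of a level.} If a variable is true at exactly one of the two points of a level $d<t$, then it is true on all higher levels of $\Phi_t$ and false on all lower ones. Thus each variable separates at most one level, and on some level $d<t$ the two points agree on all the variables of $\psi$. These two points have the same strict successors. Identifying them to a single point $g$ gives a poset $Y'$ and a p-morphism $K(Y)\to K(Y')$ which respects the valuation. So $K(Y')$ refutes $\psi$. By Lemma~\ref{Xt}(iii), $g$ is a cut point of $(Y')^+$, and its cone there is a tower. By Corollary~\ref{tower} and Lemma~\ref{K-positive}(i), $K(Y')$ is an $\ML$-frame.

(iv) Collapsing to one point everything strictly above level $t$ maps the cone of $b$ in $K_t$ onto $F_t$. So $K_t$ refutes $\chi(F_t)$.

Call the largest number of immediate successors of a point in a finite poset its \emph{branching}. Branching does not increase under a surjective p-morphism $f$. Indeed, if $x$ is maximal in $f^{-1}(g)$, then every immediate successor of $g$ is the image of an immediate successor of $x$. By Lemma~\ref{Xt}, the cones of points of $K_t$ other than $r$ are finite and have branching at most $m_t$. If $T$ is a rooted tower, then $K(T)$ has branching $2$. By Lemma~\ref{K-images}, every finite image of a cone of $K_t$ therefore has branching at most $m_t$. For $s>t$ the poset $F_s$ has branching $m_s>m_t$, so $K_t$ validates $\chi(F_s)$ by (Y1).
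\end{proof}

\begin{theorem}\label{main}
For every $n<\omega$ there are $2^{\aleph_0}$ Kripke complete logics $L\subseteq\ML$ which have the same finite frames as $\ML$ and contain every formula of $\ML$ with at most $n$ variables.
\end{theorem}
\begin{proof}
Choose $n<t_0<t_1<\cdots$ such that $t_{i+1}$ exceeds the number of variables of $\varphi_{t_i}$. For $I\subseteq\omega$ let
\[ L_I=\ML\cap\Log\{K_{t_i}\mid i\in I\}. \]
This is the logic of the Medvedev frames together with the posets $K_{t_i}$, $i\in I$. By Proposition~\ref{Kt}(iii) it contains every formula of $\ML$ with at most $n$ variables.

\underline{Finite frames.} Every frame of $\ML$ validates $L_I$. Conversely, let $F$ be a finite rooted poset validating $L_I$. Then $\chi(F)\notin L_I$, so by (Y1) $F$ is an image of a cone of a Medvedev frame or of some $K_{t_i}$. By Proposition~\ref{Kt}(ii), $F$ is an $\ML$-frame. A poset validates a logic if and only if all its cones do, so $L_I$ and $\ML$ have the same finite frames.

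\underline{Distinctness.} Let $\sigma_i=\varphi_{t_i}\lor\chi(F_{t_i})$, where the two disjuncts are written in disjoint sets of variables. We use Proposition~\ref{Kt}. The first disjunct belongs to $\ML$ by (i), and it is valid in $K_{t_j}$ for $j>i$ by (iii). The second is valid in $K_{t_j}$ for $j<i$ by (iv). By (i) and (iv), each disjunct is refuted at the root of $K_{t_i}$, and the two valuations combine to refute $\sigma_i$. Hence $\sigma_i\in L_I$ if and only if $i\notin I$, and the logics $L_I$ are pairwise distinct.
\end{proof}

\noindent The following corollary answers Problem 6.3 of \cite{AK}, and Shehtman's question for $\ML$.

\begin{corollary}
The degree of the finite model property of $\ML$ is $2^{\aleph_0}$. Moreover, $\ML$ is not axiomatised by any set consisting of Yankov formulas and of formulas with a bounded number of variables.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{main}, as there are only $2^{\aleph_0}$ logics. For the second, let $n$ be the bound and take $L\neq\ML$ as in the theorem. By (Y2), $L$ contains every Yankov formula in $\ML$. So it contains all the proposed axioms, although $L\subsetneq\ML$.
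\end{proof}

Let $\ML_\Box$ be the modal logic of the Medvedev frames. Every finite rooted preorder has a modal Yankov formula (Fine's frame formula \cite{fine}), for which (Y1) holds verbatim. The same posets answer the modal half of Shehtman's question.

\begin{corollary}
The logic $\ML_\Box$ is not axiomatisable by modal Yankov formulas over $\mathsf{S4}$ or over $\mathsf{Grz}$.
\end{corollary}
\begin{proof}
The poset $K_1$ has no infinite ascending chain, so it validates $\mathsf{Grz}$. A finite preorder which is an image of one of its cones then validates $\mathsf{Grz}$, and so is a poset. By Proposition~\ref{Kt}(ii) it is an image of a Medvedev frame. Hence $K_1$ validates every modal Yankov formula in $\ML_\Box$. But it refutes the G\"odel translation of $\varphi_1$, which belongs to $\ML_\Box$.
\end{proof}

\section{Undecidability of the Finite Frames}

A \emph{domino system} $\mathcal D=(D,H,V)$ is a finite nonempty set $D$ with two binary relations $H$ and $V$. A \emph{periodic tiling} is a map $\tau\colon\mathbb Z_n^2\to D$, for some $n\geq1$, such that for all $a,b\in\mathbb Z_n$
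\[ (\tau(a,b),\tau(a+1,b))\in H,\qquad(\tau(a,b),\tau(a,b+1))\in V. \]
By a theorem of Gurevich and Koryakov \cite{GK}, it is undecidable whether a domino system has a periodic tiling. The idea of reducing this problem to $\ML$ is due to \cite{AK,pawlowski}. The point of our reduction is that its countermodels have bounded depth, however large the period is. Their size can then be bounded in advance.

\begin{definition}
Put $1'=2$, $2'=1$, $3'=4$ and $4'=3$. We use variables $c_i,e_i,u_i,r_i$ for $1\leq i\leq4$, and $p^d_{ij}$ for $i\in\{1,2\}$, $j\in\{3,4\}$ and $d\in D$. Let
\[ \bar e_i=\neg\neg c_i\to e_i,\qquad \bar u_i=\neg\neg c_i\to u_i,\qquad \bar u=\bar u_1\land\dots\land\bar u_4. \]
Let $\theta$ be the conjunction of the following formulas, where $1\leq i,j\leq4$ in (a)--(c), while $i\in\{1,2\}$ and $j\in\{3,4\}$ in (d)--(f):
\begin{enumerate}[label=(\alph*)]
\item $\neg(c_i\land c_j)$, for $i\neq j$;
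\item $(\bar u_i\to\bar e_i)\to\bar u_i$;
\item $(\bar u_{i'}\to\bar e_{i'}\lor r_i)\to\bar e_i\lor\bar u_{i'}$;
\item $\bigl(\bigwedge_{d\in D}p^d_{ij}\bigr)\to\bar e_i\lor\bar e_j$;
\item $\bar u\to r_i\lor p^{d_0}_{ij}\lor p^{d_1}_{i'j}$, for $(d_0,d_1)\notin H$;
\item $\bar u\to r_j\lor p^{d_0}_{ij}\lor p^{d_1}_{ij'}$, for $(d_0,d_1)\notin V$.
\end{enumerate}
We define $\psi_{\mathcal D}=\theta\to\bar u_1\lor\dots\lor\bar u_4$.
\end{definition}

\begin{lemma}\label{decode}
If $\psi_{\mathcal D}\notin\ML$, then $\mathcal D$ has a periodic tiling.
\end{lemma}
\begin{proof}
Passing to a cone, we find a valuation on some $M_A$ under which $\theta$ is true everywhere and every $\bar u_i$ is false at $A$. Let $A_i$ be the set of $a\in A$ such that $c_i$ is true at $\{a\}$. By (a) the sets $A_i$ are pairwise disjoint. The formula $\neg\neg c_i$ is true at $x$ if and only if $x\subseteq A_i$. So the truth values of $\bar e_i$ and $\bar u_i$ at $x$ depend only on $x\cap A_i$, and both formulas are true when this set is empty. Let $B_i$ be the set of nonempty $x\subseteq A_i$ at which $\bar u_i$ is true and $\bar e_i$ is false. By (b), each $B_i$ is nonempty.

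\underline{Successors.} Let $x\in B_i$. Both $\bar e_i$ and $\bar u_{i'}$ are false at $x\cup A_{i'}$. By (c) there is $y\subseteq x\cup A_{i'}$ at which $\bar u_{i'}$ is true while $\bar e_{i'}$ and $r_i$ are false. Put $s(x)=y\cap A_{i'}$. Then $s(x)\in B_{i'}$, and $r_i$ is false at $x\cup s(x)$, since this set contains $y$.

\underline{Tiles.} Let $x\in B_i$ and $y\in B_j$, with $i\in\{1,2\}$ and $j\in\{3,4\}$. By (d) we can choose $\delta(x,y)=d$ such that $p^d_{ij}$ is false at $x\cup y$. At the point $x\cup s(x)\cup y$ the formula $\bar u$ is true, while $r_i$, $p^{\delta(x,y)}_{ij}$ and $p^{\delta(s(x),y)}_{i'j}$ are false. So (e) gives $(\delta(x,y),\delta(s(x),y))\in H$. In the same way, (f) gives $(\delta(x,y),\delta(x,s(y)))\in V$.

The map $s$ sends each of the finite sets $B_1\cup B_2$ and $B_3\cup B_4$ to itself. Choose $x$ in the first and $y$ in the second which are fixed by $s^n$, for a common $n\geq1$. Then $\tau(a,b)=\delta(s^a(x),s^b(y))$ is a periodic tiling.
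\end{proof}

\begin{lemma}\label{encode}
If $\mathcal D$ has a periodic tiling, then $\psi_{\mathcal D}$ is refuted in an $\ML$-frame whose chains have at most $12$ points.
\end{lemma}
\begin{proof}
Let $\tau\colon\mathbb Z_n^2\to D$ be a periodic tiling. Let $\Pi$ consist of the antichain $\mathbb Z_n$, a greatest point, and a least point $*$. By Lemma~\ref{closure}(i),(ii), $P=\Pi\otimes\Pi\otimes\Pi\otimes\Pi$ is an $\ML$-frame. Its points are the tuples $z=(z_1,\dots,z_4)$ over $\Pi^\top$ other than $(\top,\top,\top,\top)$, so its chains have at most $12$ points. We define a valuation as follows, with $a$ and $b$ ranging over $\mathbb Z_n$:
\begin{itemize}
\item $c_i$ is true at $z$ iff $z_j=\top$ for all $j\neq i$;
\item $e_i$ is false at $z$ iff $z_i\leq a$ for some $a$;
\item $u_i$ is false at $z$ iff $z_i=*$;
\item $r_i$ is false at $z$ iff $z_i\leq a$ and $z_{i'}\leq a+1$ for some $a$;
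\item $p^d_{ij}$ is false at $z$ iff $z_i\leq a$ and $z_j\leq b$ for some $a,b$ with $\tau(a,b)=d$.
\end{itemize}
Here $\leq$ is the order of $\Pi^\top$. In this model $\neg\neg c_i$ is equivalent to $c_i$. Hence $\bar e_i$ is equivalent to $e_i$, and $\bar u_i$ to $u_i$.

The formulas (a) and (d) are clearly true everywhere. For (b), if $z_i=*$, replacing $z_i$ by any $a$ gives a point refuting $\bar u_i\to\bar e_i$. For (c), if $z_i\leq a$ and $z_{i'}=*$, replacing $z_{i'}$ by $a+1$ gives a point refuting the antecedent. For (e), suppose that $\bar u$ is true at $z$ and that the three disjuncts are false. No coordinate of $z$ is $*$, so $z_i=a$, $z_{i'}=a+1$ and $z_j=b$, where $\tau(a,b)=d_0$ and $\tau(a+1,b)=d_1$. Then $(d_0,d_1)\in H$, a contradiction. The case of (f) is symmetric. Finally, every $\bar u_i$ is false at the root.
\end{proof}

\begin{theorem}\label{undecidable}
It is undecidable whether a finite rooted poset is an $\ML$-frame, even for posets whose chains have at most $12$ points.
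\end{theorem}
\begin{proof}
Let $k$ be the number of variables of $\psi_{\mathcal D}$, and put $s_0=0$ and $s_{i+1}=2^{k+s_i}$. Suppose that $\mathcal D$ has a periodic tiling, and take the finite countermodel of Lemma~\ref{encode}. Send each point to the set of formulas in these $k$ variables which are true at it, and order these sets by inclusion. Since the model is finite, this is a p-morphism onto a poset $G$. So $G$ is an $\ML$-frame which refutes $\psi_{\mathcal D}$ and whose chains have at most $12$ points. A point of $G$ is determined by its variables and by its set of strict successors. By induction, at most $s_i$ points of $G$ have a cone whose chains have at most $i$ points. Hence $|G|\leq s_{12}$.

Now list, up to isomorphism, the rooted posets of size at most $s_{12}$ which refute $\psi_{\mathcal D}$ and whose chains have at most $12$ points. This finite list is computable from $\mathcal D$. By the previous paragraph and Lemma~\ref{decode}, it contains an $\ML$-frame if and only if $\mathcal D$ has a periodic tiling. The result follows from \cite{GK}.
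\end{proof}

\noindent The next corollary answers Problem 6.1 of \cite{AK}.

\begin{corollary}\label{not-re}
No logic with the same finite frames as $\ML$ is recursively axiomatisable. In particular, the logic axiomatised by the Yankov formulas in $\ML$ is not recursively axiomatisable.
\end{corollary}
\begin{proof}
Let $L$ be a logic with the same finite frames as $\ML$. By (Y2), a finite rooted poset $F$ fails to be an $\ML$-frame if and only if $\chi(F)\in L$. The $\ML$-frames can be enumerated by searching through the images of Medvedev frames. If $L$ were recursively enumerable, they would therefore form a decidable class, against Theorem~\ref{undecidable}. The logic axiomatised by the Yankov formulas in $\ML$ contains exactly the same Yankov formulas as $\ML$, so by (Y2) it has the same finite frames.
\end{proof}

We end with a consequence for Skvortsov's logic, the logic of the posets $M_A$ for arbitrary nonempty sets $A$. It is contained in $\ML$ and recursively axiomatisable \cite{skvortsov}, and the inclusion was shown to be strict in \cite{AK}. By Corollary~\ref{not-re}, the two logics differ already on finite posets.

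\begin{corollary}
Some finite poset validates Skvortsov's logic and refutes $\ML$.
\end{corollary}

\end{document}
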